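\documentclass{article}

\usepackage{amsmath,amssymb}
\usepackage{theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nor}{Nor}

\title{Platonic Passports with Three Exceptions \\
and a Conjecture of Adrianov and Kreines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider plane dessins d'enfants whose vertices and faces, with at most three
exceptions, have the same degrees as those of a Platonic dessin. For every passport
of this kind we decide whether it is realizable, and we count its realizations.
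As a consequence, we prove the conjecture of Adrianov and Kreines that their almost
regular tetrahedral passports have a unique dessin. We also prove existence and
uniqueness for the octahedral and icosahedral passports with one exception in each
partition.

The last two sections treat coverings with additional critical values, and monodromy
groups. We obtain three series of indecomposable Belyi functions over~$\Q$, each
depending on three parameters, whose monodromy groups are alternating or symmetric.
\end{abstract}


\section{Introduction}

Let $\Pi_1,\Pi_2,\Pi_3$ be three partitions of an integer $n$ which have $n+2$ parts
in total. We call $\Pi=(\Pi_1\,|\,\Pi_2\,|\,\Pi_3)$ a {\em passport}. It is
{\em realizable}\/ if there is a rational function of degree $n$ whose multiplicities
over
$$
z_1=0,\qquad z_2=1,\qquad z_3=\infty
$$
form the partitions $\Pi_1,\Pi_2,\Pi_3$. Such a function has no other critical values,
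so it is a {\em Belyi function}. Up to a M\"obius change of the variable, Belyi
functions correspond bijectively to bicolored plane maps, or {\em dessins}
\cite[Ch.~2]{LZ}. Deciding which passports are realizable is the basic case of the
Hurwitz existence problem.

\begin{assumption}[Platonic triple]
Throughout, $(m_1,m_2,m_3)$ is either a {\em polyhedral}\/ triple $(2,3,q)$ with
$q=3,4,5$, or a {\em dihedral}\/ triple $(2,2,q)$ with $q\ge2$. We define $N$ by
$$
\frac1{m_1}+\frac1{m_2}+\frac1{m_3}-1=\frac2N .
$$
Thus $N=12,24,60$ for the polyhedral triples, and $N=2q$ for the dihedral ones.
\end{assumption}

\begin{definition}[Marked passport]
A {\em marked passport}\/ is a passport with three distinguished and numbered parts
$e_1,e_2,e_3$, such that every other part of $\Pi_i$ equals $m_i$. If $e_j$ belongs
to $\Pi_{i_j}$, we call $i_j$ its {\em color}\/ and
$$
\theta_j=e_j/m_{i_j}
$$
its {\em angle}. The value $\theta_j=1$ is allowed, so that passports with fewer than
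three exceptions are included.
\end{definition}

Counting the parts gives $n+2=3+\sum_i n/m_i-\sum_j\theta_j$, that is,
\begin{equation}\label{degree}
n=\frac N2\,(\theta_1+\theta_2+\theta_3-1).
\end{equation}
Hence a marked passport is determined by its angles and colors.

\begin{definition}[Realization]
Put $x_1=0$, $x_2=1$, $x_3=\infty$. A {\em realization}\/ of a marked passport $\Pi$
is a Belyi function $f$ with the passport $\Pi$ such that $f(x_j)=z_{i_j}$ with
multiplicity $e_j$, for $j=1,2,3$. The number of realizations is denoted by $\nu(\Pi)$.
\end{definition}

In other words, $\nu(\Pi)$ counts dessins with three labelled vertices or faces.

Adrianov and Kreines \cite{AK} recently proved, by explicit combinatorial
constructions, that all passports of the forms
\begin{align}
&(2^r,a\,|\,3^s,b\,|\,q^t,c), && 2\nmid a,\quad 3\nmid b,\quad q\nmid c, \label{formA}\\
&(2^r,a\,|\,3^s\,|\,3^t,b,c), && 2\nmid a,\quad 3\nmid b,\quad 3\nmid c, \label{formB}
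\end{align}
with $q=3$ are realizable. On the basis of computer calculations they conjectured
that the dessin is always unique \cite[Conjecture~1.4]{AK}. They also announced
realizability results for $q=4,5$, to appear in later papers.

\begin{theorem}[Uniqueness]\label{main}
Every passport of the form \eqref{formA} with $q=3,4,5$, and every passport of the
form \eqref{formB}, is realized by exactly one dessin. The corresponding Belyi
function can be chosen in $\Q(x)$. In particular, the conjecture of Adrianov and
Kreines is true.
\end{theorem}

{\bf We obtain this theorem from the main result of the paper, which is the
determination of $\nu(\Pi)$ for every marked passport.} Passports without integer
angles are treated in Sect.~\ref{sec:nonint} (Theorem~\ref{poly} and
Proposition~\ref{dihedral}), and the others in Sect.~\ref{sec:int}
(Propositions~\ref{oneint} and~\ref{allint}). The answer includes several infinite
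series of non-realizable passports. In Sect.~\ref{sec:more} we show that the
data~\eqref{formA} remain realizable when arbitrary further critical values are
allowed. In Sect.~\ref{sec:monodromy} we find the monodromy groups of the
dessins~\eqref{formA}. Passports with four or more exceptions are not considered.


\section{Preliminaries}

\subsection{Earlier work}

\begin{example}\label{ex:five}
The identity
$$
x\,(8x^2-5x+5)^2-(x-1)^2(4x+1)^3=(5x-1)^3
$$
shows that $f=x\,(8x^2-5x+5)^2/(5x-1)^3$ realizes the passport
$(2^2,1\,|\,3,2\,|\,3,2)$. Its angles are $\frac12,\frac23,\frac23$. By
Theorem~\ref{main}, an identity
$$
x^aA^2-\lambda\,(x-1)^bB^3=\lambda'\,C^q,\qquad A,B,C\in\Q[x],\quad \lambda,\lambda'\in\Q^*,
$$
with coprime terms corresponds in the same way to each passport \eqref{formA}.
\end{example}

Plane maps which are regular apart from one or two exceptions were studied by
Gr\"unbaum \cite{Gr}, Malkevitch \cite{Ma}, and Keith, Froncek and Kreher \cite{KFK},
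among others. Pakovich \cite{Pa} derived many of these results from properties of
Belyi functions, and solved the realization problem for bicolored maps with at most
two exceptions. For three exceptions, particular families were constructed by Froncek
and Qiu \cite{FQ} (three exceptional faces of equal degree) and in \cite{AK}. For the
Hurwitz problem in general, see \cite{EKS}. Weighted trees which are determined by
their passports were classified by Pakovich and Zvonkin \cite{PZ1}, who computed
their Belyi functions in \cite{PZ2}.

Our analytic tools are classical. Schwarz \cite{Sch} listed the hypergeometric
equations with finite monodromy, and Klein \cite{Kl1} showed that they are pull-backs
of standard ones. Vid\=unas \cite{Vi} gave an algorithm which computes Klein's
coverings, and Vid\=unas and Filipuk \cite{VF} used pull-backs to prove that certain
coverings do not exist. The same rigidity underlies Eremenko's classification of
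spherical metrics with three conical points \cite{Er}.

These results do not by themselves give $\nu(\Pi)$, because a passport contains more
information than its angles. The monodromy of the equation may be a proper subgroup
of the Platonic group, it may embed in several ways, and the embeddings may produce
the wrong colors. Most of our work consists in settling these questions.

\subsection{Platonic functions}

Let $G$ be the rotation group of order $N$ associated with $(m_1,m_2,m_3)$. It is
$A_4$, $S_4$, $A_5$, or the dihedral group $D_q$ of order $2q$. We use the following
standard facts, see \cite{Kl2}.

The quotient map of the Riemann sphere by $G$ is a Belyi function $K$ of degree $N$.
It has multiplicity $m_i$ at each point of the orbit $V_i=K^{-1}(z_i)$. The stabilizer
of $u\in V_i$ consists of all rotations of order dividing $m_i$ which fix $u$ and its
antipode $u^*$. Points outside $V_1\cup V_2\cup V_3$ have trivial stabilizers.

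A finite subgroup of ${\rm PGL}_2(\C)$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$, and
isomorphic finite subgroups are conjugate. The normalizers in ${\rm PGL}_2(\C)$ are
\begin{equation}\label{normalizers}
\begin{gathered}
\Nor(D_2)=\Nor(A_4)=\Nor(S_4)=S_4,\qquad \Nor(A_5)=A_5,\\
\Nor(D_d)=D_{2d}\quad\mbox{for } d\ge3.
\end{gathered}
\end{equation}

\subsection{Triangle maps}

\begin{definition}[Triangle map]
A {\em triangle map}\/ with angles $\theta_1,\theta_2,\theta_3>0$ is a meromorphic
function $F$ in the upper half-plane with the following properties.
\begin{itemize}
\item It continues along every path in $\C\setminus\{0,1\}$ as a locally univalent
meromorphic function, and its branches differ by M\"obius transformations.
\item Near $x_j$ we have $F=\mu_j(t_j^{\theta_j})$, where $\mu_j$ is a M\"obius
transformation and $t_j$ is a local coordinate at $x_j$.
\end{itemize}
We put $F(x_j)=\mu_j(0)$.
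\end{definition}

The monodromy $\gamma_j$ of $F$ around $x_j$ fixes $F(x_j)$. For rational $\theta_j$,
the order of $\gamma_j$ is the denominator $d_j$ of $\theta_j$. The $\gamma_j$
generate the {\em monodromy group}\/ $\Gamma$ of $F$, and their product in a suitable
order is~1.

\begin{lemma}[Rigidity, after Schwarz]\label{rigid}
Two triangle maps with the same angles differ by composition with a M\"obius
transformation on the left. If no angle is an integer, a triangle map exists.
\end{lemma}

\paragraph{Proof.}
The Schwarzian derivative of $F$ is single-valued and holomorphic in
$\C\setminus\{0,1\}$. As a quadratic differential, it has at most a double pole
at $x_j$, with the leading coefficient $(1-\theta_j^2)/2$. A quadratic differential on
the sphere with at most three poles, all simple, is zero. Therefore the Schwarzian
derivative equals
$$
S=\frac{1-\theta_1^2}{2x^2}+\frac{1-\theta_2^2}{2(x-1)^2}
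+\frac{\theta_1^2+\theta_2^2-\theta_3^2-1}{2x(x-1)},
$$
and the first statement follows. The functions with this Schwarzian derivative are
the ratios of independent solutions of
\begin{equation}\label{ode}
y''+\tfrac12\,S\,y=0.
\end{equation}
The exponents of \eqref{ode} at $x_j$ differ by $\theta_j$. If $\theta_j\notin\Z$, the
ratio of the two Frobenius solutions has the form $t_j^{\theta_j}$. This gives the
second statement.
\hfill$\Box$

\medskip

Call a triangle map {\em admissible}\/ if $\Gamma\subset G$ and each $F(x_j)$ lies in
one of the sets $V_i$. The index $i$ is then the {\em color}\/ of $F$ at $x_j$. When
$\theta_j\notin\Z$, the condition on $F(x_j)$ follows from $\Gamma\subset G$, and the
color $i$ satisfies $d_j\mid m_i$.

\begin{proposition}[Klein's correspondence]\label{klein}
The formula $f=K\circ F$ gives a bijection between the realizations of a marked
passport and the $G$-orbits of admissible triangle maps with the same angles and
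colors. Moreover, for every admissible $F$, the function $K\circ F$ realizes a marked
passport with the angles and colors of $F$.
\end{proposition}

\paragraph{Proof.}
Let $f$ be a realization. At every point $x\ne x_1,x_2,x_3$ the multiplicity of $f$
equals the multiplicity of $K$ over $f(x)$. Hence the local solutions $F$ of
$K\circ F=f$ are meromorphic and univalent near $x$, and $G$ permutes them simply
transitively. Near $x_j$ they have the required form with the exponent $e_j/m_{i_j}$,
and $F(x_j)\in V_{i_j}$. Thus $f$ determines exactly one $G$-orbit of admissible maps.

Conversely, let $F$ be admissible, with colors $i_j$. The function $f=K\circ F$ is
single-valued and has limits at the points $x_j$, so it is rational. Its multiplicity
at $x_j$ is $m_{i_j}\theta_j$. At any other point its multiplicity is that of $K$
at $F(x)$. Therefore $f$ is a Belyi function realizing a marked passport with the
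stated angles and colors.
\hfill$\Box$

\begin{lemma}[The last color]\label{last}
Suppose that two marked passports have the same angles, that their colors agree for
two of the indices $j$, and that the remaining angle is not an integer. Then the
passports coincide.
\end{lemma}

\paragraph{Proof.}
By \eqref{degree} they have the same degree $n$. Let the remaining part of the first
passport be $e$, of color $i$. If the remaining part of the second had another color,
then comparing the two $i$th partitions modulo $m_i$ would give $m_i\mid e$.
\hfill$\Box$


\section{Passports without integer angles}\label{sec:nonint}

In this section $d_1,d_2,d_3\ge2$. Put
$$
\tau_j=2\cos\pi\theta_j,\qquad
\Delta=4-\tau_1^2-\tau_2^2-\tau_3^2-\tau_1\tau_2\tau_3 .
$$
These are totally real algebraic integers. Such a number is {\em totally positive}\/
if all its conjugates are positive.

\subsection{Finite monodromy}

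The following lemma is a compact form of Schwarz's list. The argument by total
positivity is well known, cf.~\cite{BH}.

\begin{lemma}\label{finite}
The group $\Gamma$ is finite if and only if $\Delta$ is totally positive. In this case
$\Gamma=D_d$ if the denominators are $2,2,d$ in some order. Otherwise $\Gamma$ is
$A_4$, $S_4$ or $A_5$, according as the largest denominator is $3$, $4$ or $5$.
\end{lemma}

\paragraph{Proof.}
The local monodromy matrices of \eqref{ode} have the eigenvalues
$-e^{\pm i\pi\theta_j}$, and their product is $I$. Changing their signs, we obtain
lifts $g_j\in{\rm SL}_2(\C)$ of $\gamma_j$ with $\tr g_j=\tau_j$ and with the product
$-I$. Thus $\tr g_1g_2=-\tau_3$, and Fricke's trace identity gives
\begin{equation}\label{fricke}
\Delta=2-\tr\,(g_1g_2g_1^{-1}g_2^{-1})=\det\,(g_1g_2-g_2g_1).
\end{equation}

Suppose that $\Gamma$ is finite. We first show that it is not cyclic. Otherwise we may
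assume that it consists of maps $z\mapsto\zeta z$. Then $dF/F$ is a rational
differential. It has poles at all three points $x_j$, since $F(x_j)$ is fixed by
$\gamma_j\ne1$ and so equals $0$ or $\infty$. It has no zeros, since $F$ is locally
univalent elsewhere. This is impossible, as the degree of a differential on the sphere
is $-2$. Hence $g_1$ and $g_2$, which have finite order, do not commute. Their
commutator also has finite order, so $\Delta=2-\zeta-\zeta^{-1}$ for a root of unity
$\zeta\ne1$. This number is totally positive.

Conversely, let $\Delta$ be totally positive. Put $R=\Z[\tau_1,\tau_2,\tau_3]$, and let
$L$ be its field of fractions. By the Cayley--Hamilton identity and its polarization,
$$
\Lambda=R\,I+R\,g_1+R\,g_2+R\,g_1g_2
$$
is a ring containing $g_1^{\pm1}$ and $g_2^{\pm1}$. The matrices $v=2g_1-\tau_1I$ and
$w=g_1g_2-g_2g_1$ have trace zero and anticommute. Therefore $I,v,w,vw$ are orthogonal
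for the quadratic form $\det$, and their determinants
$$
1,\qquad 4-\tau_1^2,\qquad \Delta,\qquad (4-\tau_1^2)\,\Delta
$$
are totally positive. So these four matrices form a basis of $L\Lambda$ over $L$, and
${\rm Tr}_{L/\Q}\circ\det$ is a positive definite form on the lattice $\Lambda$. It
follows that $\Lambda$ has finitely many elements of determinant~1, and $\Gamma$ is
finite.

It remains to identify the finite non-cyclic group $\Gamma$. Two involutions whose
product has order $d$ generate $D_d$. Conversely, among three nontrivial generators of
a dihedral group with product~1, at least two are involutions. In the other cases
$\Gamma$ is $A_4$, $S_4$ or $A_5$. Of these, only $S_4$ has elements of order~4, and
only $A_5$ has elements of order~5. If all $d_j\le3$, then $R=\Z$, so all traces are
rational. There are then no elements of order 4 or~5, and $\Gamma=A_4$.
\hfill$\Box$

\subsection{Polyhedral triples}

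\begin{theorem}[Polyhedral passports]\label{poly}
Let $(m_1,m_2,m_3)=(2,3,q)$, and let $\Pi$ be a marked passport without integer angles.
Then $\Pi$ is realizable if and only if $\Delta$ is totally positive and $\Pi$ is not
of the form
\begin{equation}\label{exception}
(2^r\,|\,3^s,b\,|\,4^t,c,c'),\qquad q=4,\quad c\equiv c'\equiv2 \pmod 4 .
\end{equation}
A realizable $\Pi$ has $\nu(\Pi)=2$ in the following cases, and $\nu(\Pi)=1$ in all
the others:
\begin{itemize}
\item $q=3$, and the denominators are $2,2,2$;
\item $q=4$, and the denominators are $2,2,3$;
\item $q=5$, and either at least two denominators equal $2$ or none equals $5$.
\end{itemize}
\end{theorem}

\paragraph{Proof.}
Total positivity is necessary by Proposition~\ref{klein} and Lemma~\ref{finite}.
Assume that it holds, and fix a triangle map $F_0$ with the given angles. Its group
$\Gamma$ is finite. By Lemma~\ref{rigid}, the admissible maps with these angles are
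the maps $\mu\circ F_0$ with $\mu\Gamma\mu^{-1}\subset G$.

Let $H\subset G$ be isomorphic to $\Gamma$. The transformations $\mu$ with
$\mu\Gamma\mu^{-1}=H$ form a coset of $\Nor(H)$. Hence the conjugacy class of $H$
in $G$ contributes
\begin{equation}\label{index}
[\,\Nor(H):\Nor(H)\cap G\,]
\end{equation}
orbits of admissible maps. We compute these indices from \eqref{normalizers}, and
select the orbits which have the colors of $\Pi$.

\medskip\noindent
{\em The case $q=5$.} The denominators determine the colors, so every orbit counts.
If $\Gamma=A_5$, there is one orbit. Each of the groups $D_2,D_3,D_5,A_4$ forms a
single conjugacy class in $A_5$, and their normalizers in $A_5$ are $A_4,D_3,D_5,A_4$
respectively. In each case \eqref{index} equals~2.

\medskip\noindent
{\em The case $q=4$.} A part with denominator 2 may have color 1 or~3. The other
colors are determined by the denominators.

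If $\Gamma$ is $S_4$ or $A_4$, there is one orbit. At most one denominator equals~2,
so this orbit has the right colors by Lemma~\ref{last}.

Let $\Gamma=D_4$, say $(d_1,d_2,d_3)=(2,2,4)$. There is one class of such subgroups
in $S_4$, and it contributes two orbits. The fixed points of the non-central
involutions of $H$ are eight points on a great circle, lying alternately in $V_1$ and
$V_3$. The rotation through $\pi/4$ belongs to $\Nor(H)$ and exchanges these two
colors. Thus exactly one of the two orbits has color $i_1$ at $x_1$. By
Lemma~\ref{last}, $\nu(\Pi)=1$.

If $\Gamma$ is $D_3$ or $D_2$, then all parts of $\Pi_3$ are even. So $n$ is even, and
the number of marked parts of color~1 is even.

Let $\Gamma=D_3$. The two parts with denominator 2 then have the same color. There is
one class of subgroups $D_3$ in $S_4$, and it contributes two orbits. The involutions
of $H$ are transpositions in $S_4$, whose fixed points lie in $V_1$. Hence $\nu(\Pi)=2$
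if the common color is~1. If it is~3, which is the case \eqref{exception}, then
$\nu(\Pi)=0$.

Let $\Gamma=D_2$. The colors of $\Pi$ are $(3,3,3)$ or a permutation of $(1,1,3)$. The
normal subgroup $D_2$ of $S_4$ contributes one orbit, with the colors $(3,3,3)$. The
non-normal class contributes three orbits, in which exactly one color equals~3. Since
$\Nor(H)$ permutes the three axes of $H$ transitively, every permutation of $(1,1,3)$
occurs, and hence occurs once. Thus $\nu(\Pi)=1$.

\medskip\noindent
{\em The case $q=3$.} Parts with denominator 2 have color~1. For the others put
$\varepsilon_j=1$ if $i_j=2$, and $\varepsilon_j=-1$ if $i_j=3$. Comparing $\Pi_2$
and $\Pi_3$ modulo~3, we get
\begin{equation}\label{signs}
\sum_{d_j=3}\varepsilon_je_j\equiv0 \pmod 3 .
\end{equation}
This sum cannot have exactly one term, so $\Gamma\ne D_3$. If $\Gamma=D_2$, all colors
equal~1, and \eqref{index} gives $\nu(\Pi)=2$.

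If $\Gamma=A_4$, the sum has two or three terms, none divisible by~3. Then
\eqref{signs} determines the signs $\varepsilon_j$ up to a simultaneous change. There
are two orbits of admissible maps, and their colors also satisfy \eqref{signs}, by
Proposition~\ref{klein}. These orbits differ by an element of $S_4\setminus A_4$, which
exchanges $V_2$ and $V_3$. So exactly one of them has the colors of $\Pi$.
\hfill$\Box$

\paragraph{Proof of Theorem~\ref{main}.}
Mark the parts $a,b,c$. In \eqref{formA} the degree $n$ is odd, so $c$ is odd when
$q=4$. The denominators are therefore $2,3,q$, where $q=3$ for \eqref{formB}. We have
$\tau_1=0$ and $\tau_2^2=1$, whence
$$
\Delta=3-\tau_3^2=2,\quad 1,\quad \frac{3\pm\sqrt5}{2}
\qquad\mbox{for}\qquad q=3,\ 4,\ 5 .
$$
These numbers are totally positive, and Theorem~\ref{poly} gives $\nu(\Pi)=1$. Every
dessin with the given passport admits a labelling, so the dessin is unique. Field
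automorphisms of $\C$ permute the realizations of $\Pi$. The only realization is fixed
by all of them, and hence lies in $\Q(x)$.
\hfill$\Box$

\subsection{The criterion in terms of congruences}

Put $\Sigma=e_1+e_2+e_3$. Call the parts with denominator 5 {\em similar}\/ if they are
all congruent to one another modulo~5 up to sign. For the polyhedral triples, the
condition that $\Delta$ be totally positive reads as follows.

\begin{center}
\begin{tabular}{l|l}
denominators & $\Delta$ is totally positive \\ \hline
$(2,2,d)$, $(2,3,3)$, $(2,3,4)$, $(2,3,5)$ & always \\
$(2,4,4)$ & never \\
$(3,3,3)$, $(3,3,5)$ & iff $\Sigma$ is even \\
$(3,4,4)$ & iff $\tau_1\tau_2\tau_3<0$ \\
$(2,5,5)$ & iff not similar \\
$(3,5,5)$ & iff similar with $\Sigma$ even, \\
 & \quad or not similar with $\Sigma$ odd \\
$(5,5,5)$ & iff similar with $\Sigma$ even
\end{tabular}
\end{center}

The triples $(3,3,4)$ and $(4,4,4)$ do not occur, since $\Pi_1$ would make $n$ even and
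$\Pi_3$ would make it odd. To check the table, substitute
$$
\tau_j=0,\qquad -(-1)^{e_j},\qquad \pm\sqrt2,\qquad (-1)^{e_j}\eta_j
$$
for $d_j=2,3,4,5$ respectively. Here $\eta_j$ is a root of $\eta^2+\eta=1$, and two
parts give the same root exactly when they are similar.

\begin{example}
The smallest passport \eqref{exception} is the well-known non-realizable passport
$(2,2\,|\,3,1\,|\,2,2)$. The row $(2,5,5)$ shows that
$(2^r,a\,|\,3^s\,|\,5^t,c,c')$ is never realizable when $a$ is odd and
$c\equiv\pm c'\not\equiv0 \pmod 5$. An instance is $(2^4,1\,|\,3^3\,|\,5,2,2)$.
\end{example}

\begin{example}
Let $c_1,c_2,c_3$ be positive integers not divisible by~5. Consider trivalent plane
maps, with loops and multiple edges allowed, which have three faces of degrees
$c_1,c_2,c_3$ and whose other faces are pentagons. Such a map exists if and only if
$$
c_1\equiv\pm c_2\equiv\pm c_3 \pmod 5 \qquad\mbox{and}\qquad
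\Sigma=c_1+c_2+c_3\ \mbox{ is even},
$$
and it is then unique. Indeed, these conditions force $\Sigma\ge6$. So
$(2^r\,|\,3^s\,|\,5^t,c_1,c_2,c_3)$ is a passport of degree $6\Sigma-30\ge\Sigma$, and
the last row of the table applies.
\end{example}

\subsection{Dihedral triples}

\begin{proposition}[Dihedral passports]\label{dihedral}
Let $(m_1,m_2,m_3)=(2,2,q)$, and let $\Pi$ be a marked passport without integer angles.
If all three marked parts have color~$3$, then $\nu(\Pi)=0$. Otherwise $\nu(\Pi)=1$.
\end{proposition}

\paragraph{Proof.}
We may take $V_1=\{z^q=1\}$, $V_2=\{z^q=-1\}$ and $V_3=\{0,\infty\}$. If all colors
equal~3, an admissible map would have a finite cyclic group, contrary to
Lemma~\ref{finite}.

The numbers of marked parts in $\Pi_1$ and in $\Pi_2$ both have the parity of $n$. So
in the remaining case exactly one part, say $e_3$, has color~3. Then
$\Delta=4-\tau_3^2$ and $\Gamma=D_{d_3}$. Normalize $F_0$ so that $F_0(x_3)=0$, the
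second fixed point of $\gamma_3$ is $\infty$, and $F_0(x_1)=1$. Then
$\gamma_1(z)=1/z$.

Up to the action of $G$, an admissible map with color 3 at $x_3$ has the form
$\zeta F_0$. Such a map is admissible exactly when $\zeta^{2q}=1$. Up to $q$th roots
of unity, exactly one such $\zeta$ lies in $V_{i_1}$. The color at $x_2$ is then right
by Lemma~\ref{last}.
\hfill$\Box$


\section{Integer angles and Pad\'e forms}\label{sec:int}

If $\theta_j$ is an integer, then $\gamma_j=1$. Hence $\nu(\Pi)=0$ when exactly two
angles are integers. Renumbering the marked parts does not change $\nu(\Pi)$, so two
cases remain. The existence conditions for the triangle maps in this section are
known, see \cite{Er}. We construct the maps from Pad\'e forms, as is done for the
``double brushes'' in \cite[Sect.~5]{PZ2}, where such forms are expressed through
Jacobi polynomials.

\begin{proposition}[One integer angle]\label{oneint}
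Let $\theta_2=k$ be an integer, and let $\theta_1,\theta_3\notin\Z$. If there are
integers $\alpha,\beta\ge0$ such that
\begin{equation}\label{ab}
\alpha+\beta=k-1,\qquad \theta_3=|\theta_1+\alpha-\beta|,
\end{equation}
then, for any $u\in V_{i_1}$,
$$
\nu(\Pi)=\frac{|V_{i_2}\setminus\{u,u^*\}|}{m_{i_1}} .
$$
This number is positive for the polyhedral triples. If there are no such
$\alpha,\beta$, then $\nu(\Pi)=0$.
\end{proposition}

\paragraph{Proof.}
Suppose that a triangle map exists, and normalize it so that $F=t_1^{\theta_1}$
near~0. Since $\gamma_2=1$ and $\gamma_3=\gamma_1^{-1}$, we have
$F=x^{\theta_1}A/B$, where $A,B$ are coprime polynomials with $A(0)B(0)\ne0$. Let
$\alpha,\beta$ be their degrees. The differential $dF/F$ has simple poles at $0$
and $\infty$, and it can vanish only at $x=1$. If $F(1)$ were $0$ or $\infty$, it would
have at least three poles and no zeros, which is impossible. So it has
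$\alpha+\beta+2$ simple poles and a zero of order $k-1$. This gives the first equality
in \eqref{ab}. The behavior of $F$ at infinity gives the second.

Conversely, assume \eqref{ab}. The condition
$$
x^{\theta_1}A-B=O\big((x-1)^k\big),\qquad \deg A\le\alpha,\quad \deg B\le\beta,
$$
is a homogeneous system of $k$ linear equations in $k+1$ unknowns. Take a nonzero
solution. Both $A$ and $B$ are nonzero, since $\alpha,\beta<k$. Put
$$
W=\theta_1AB+x\,(A'B-AB').
$$
As $\theta_1\notin\Z$, this polynomial has degree exactly $\deg A+\deg B\le k-1$. Up to
sign, $x^{\theta_1-1}W$ is the Wronskian of $x^{\theta_1}A-B$ and $B$. Hence $W$
vanishes at $x=1$ to order at least $k-1$, and to order at least $k$ if $B(1)=0$. We
conclude that
$$
W={\rm const}\cdot(x-1)^{k-1},\qquad \deg A=\alpha,\qquad \deg B=\beta,\qquad
A(1)=B(1)\ne0 .
$$
In particular, $A$ and $B$ have no common or multiple roots, and do not vanish at~0.
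The function $F_0=x^{\theta_1}A/B$ has the derivative $x^{\theta_1-1}W/B^2$. It is
therefore a triangle map with the given angles, and $F_0(1)=1$.

Now we count the orbits of admissible maps $\mu\circ F_0$. Using the action of $G$,
we may assume that $\mu(0)=u$. Since $d_1\mid m_{i_1}$, the condition
$\mu\gamma_1\mu^{-1}\in G$ is then equivalent to $\mu(\infty)=u^*$. Thus $\mu$ is
determined by $\mu(1)$, which may be any point of $V_{i_2}\setminus\{u,u^*\}$. The color
at $x_3$ is right by Lemma~\ref{last}. The stabilizer of $u$ has order $m_{i_1}$ and
acts freely on these points, which gives the formula. Finally, $|V_i|\ge4$ for the
polyhedral triples.
\hfill$\Box$

\begin{proposition}[Three integer angles]\label{allint}
Let all the angles be integers, and put $D=(\theta_1+\theta_2+\theta_3-1)/2$. Let $T$
be the number of triples of pairwise distinct points in
$V_{i_1}\times V_{i_2}\times V_{i_3}$. If $D$ is an integer and $\theta_j\le D$ for
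all $j$, then $\nu(\Pi)=T/N$. Otherwise $\nu(\Pi)=0$.
\end{proposition}

\paragraph{Proof.}
A triangle map is now a rational function, of degree $D$ by the Riemann--Hurwitz
formula. So the conditions are necessary.

Suppose that they hold. Join a black and a white vertex by $\theta_1+\theta_3-D\ge1$
parallel edges. In the outer face, attach $D-\theta_3$ leaves to the first vertex and
$D-\theta_1$ leaves to the second. (This is a weighted tree of the series $C$
of \cite{PZ1}.) The two vertices and the outer face have the degrees
$\theta_1,\theta_3,\theta_2$, and all other degrees equal~1. The Belyi function of this
dessin gives a triangle map $F_0$. The three values $F_0(x_j)$ are distinct, because
the sum of any two angles exceeds $D$. Hence the admissible maps with the right colors
correspond to the $T$ triples, and $G$ acts on these triples freely.
\hfill$\Box$


\section{Additional critical values}\label{sec:more}

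Let $\ell(\lambda)$ denote the number of parts of a partition $\lambda$. A {\em branch
datum of genus zero}\/ is a collection of partitions $\Pi_1,\ldots,\Pi_p$ of $n$ with
$\sum(n-\ell(\Pi_l))=2n-2$. By Riemann's existence theorem, it is realized by a
rational function if and only if there are permutations of these cycle types, in some
order, which have product~1 and generate a transitive group.

We use Thom's theorem \cite{Th} (see also \cite{EKS}): if partitions $\lambda_l$ of $h$
satisfy $\sum(h-\ell(\lambda_l))=h-1$, then a cycle of length $h$ in $S_h$ is a product
of permutations of the types $\lambda_l$. The idea of splitting an exceptional cycle in
this way is taken from \cite[Sect.~3]{AK}, where the case $q=3$ of the next theorem is
proved.

\begin{theorem}\label{more}
Let $q=3,4,5$. Every branch datum of genus zero of the form
$$
(2^r,a\,|\,3^s,b\,|\,q^t,c\,|\,\Pi_4\,|\,\ldots\,|\,\Pi_p),\qquad
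2\nmid a,\quad 3\nmid b,\quad q\nmid c,
$$
is realizable.
\end{theorem}

\paragraph{Proof.}
Put $E=\sum_{l\ge4}(n-\ell(\Pi_l))$ and $h=a+2E$. The first three partitions have
$n+2+E$ parts in total. Counting as in \eqref{degree}, we find
$$
n-1=\frac N4\,(h-1)+\frac N6\,(b-1)+\frac N{2q}\,(c-1).
$$
Hence $n\ge h$, that is, $r\ge E$. So $(2^{r-E},h\,|\,3^s,b\,|\,q^t,c)$ is a passport
of the form \eqref{formA}. By Theorem~\ref{main} it is realized by a transitive triple
of permutations with $\sigma_1\sigma_2\sigma_3=1$. Write $\sigma_1=\kappa\omega$, where
$\kappa$ is the cycle of length $h$, and $\omega$ is the product of the remaining
transpositions.

For $l\ge4$, the parts of $\Pi_l$ greater than 1 have sum at most $2E<h$. Complete them
by ones to a partition $\lambda_l$ of $h$, and put $\lambda=(2^E,a)$. Then
$$
(h-\ell(\lambda))+\sum_{l\ge4}(h-\ell(\lambda_l))=(E+a-1)+E=h-1 .
$$
By Thom's theorem, $\kappa=\rho_4\cdots\rho_p\,\rho$, where $\rho_l$ and $\rho$ permute
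the support of $\kappa$ and have the types $\lambda_l$ and $\lambda$ on it. The
permutations $\rho_4,\ldots,\rho_p,\rho\omega,\sigma_2,\sigma_3$ have the required cycle
types and product~1. The group they generate contains $\sigma_2$ and $\sigma_3$, so it
is transitive.
\hfill$\Box$


\section{Compositions and monodromy groups}\label{sec:monodromy}

For the passports \eqref{formA}, formula \eqref{degree} becomes
\begin{equation}\label{series}
n-1=\left\{
\begin{array}{ll}
3(a-1)+2(b-1)+2(c-1), & q=3,\\
6(a-1)+4(b-1)+3(c-1), & q=4,\\
15(a-1)+10(b-1)+6(c-1), & q=5.
\end{array}\right.
\end{equation}
Reducing modulo $2$, $3$ and $q$, we see that the possible triples $(a,b,c)$ are exactly
those with $a,b,c$ coprime to $2,3,q$ respectively, subject to $b\equiv c\pmod3$ when
$q=3$. Thus Theorem~\ref{main} provides three series of Belyi functions over $\Q$, with
three parameters each.

\begin{proposition}[Monodromy groups]\label{monodromy}
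Let $f$ have a passport \eqref{formA} with $q=3,4,5$ and $n>1$. Then $f$ is not a
composition of two rational functions of degree greater than~$1$. Its monodromy group
is $A_n$ if $r$ is even and $b$ is odd, and $S_n$ otherwise.
\end{proposition}

\paragraph{Proof.}
Here $(e_1,e_2,e_3)=(a,b,c)$ and $i_j=j$. Both $e_j$ and $n$ are coprime to $m_j$.
Suppose that $f=g\circ h$ with $1<d=\deg h<n$, and put $y_j=h(x_j)$. These three points
are distinct, since $g(y_j)=z_j$.

Let $y\ne y_j$ be a point of $g^{-1}(z_j)$. All points of $h^{-1}(y)$ have the same
multiplicity under $h$. It divides both $m_j$ and $d$, so it equals~1. Hence $h$ is
ramified only over $y_1,y_2,y_3$, and these three fibers have $d+2$ points in total.

Call $j$ {\em total}\/ if $h^{-1}(y_j)=\{x_j\}$. If $j$ is not total, the multiplicity
of $g$ at $y_j$ divides both $e_j$ and $m_j$, so it equals~1. The fiber of $h$ over
$y_j$ then has the type $(m_j,\ldots,m_j,e_j)$, with at least one part $m_j$. There are
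three possibilities.
\begin{itemize}
\item No index is total. Then $d$ satisfies \eqref{degree}, so $d=n$.
\item Exactly one index is total. If $i,j$ are the others, then
$$
d-1=\frac{d-e_i}{m_i}+\frac{d-e_j}{m_j}\le\frac56\,(d-1).
$$
\item At least two indices are total. Then the third fiber has $d$ points, although it
contains a critical point.
\end{itemize}
Each is a contradiction. So $f$ is indecomposable, and its monodromy group
$\langle\sigma_1,\sigma_2,\sigma_3\rangle$ is primitive.

Choose $j$ with $e_j>1$. Then $\sigma_j^{m_j}$ is a single cycle of length $e_j$.
Formula \eqref{series} shows that $n-e_j\ge3$; when $q=3$ and $e_j=2$, one uses
$b\equiv c\pmod 3$. By a theorem of Jones \cite{Jo}, a primitive group of degree $n$
which contains a cycle with at least three fixed points contains $A_n$. Finally, the
generators $\sigma_1$ and $\sigma_2$ have the signs $(-1)^r$ and $(-1)^{b-1}$.
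\hfill$\Box$

\begin{remark}[Decomposable dessins]
Indecomposability is stated without proof in \cite[Sect.~1.4]{AK} for both tetrahedral
forms. For the form \eqref{formB} it has exceptions. Let $g$ be the realization of
$(2^3,1\,|\,3^2,1\,|\,3,4)$, and let $h$ be a cubic function with the ramification
$(2,1)$, $(3)$, $(2,1)$ over $0,1,\infty$. Then $g\circ h$ has the passport
$$
(2^{10},1\,|\,3^7\,|\,3^3,4,8).
$$
By Theorem~\ref{main}, this composition gives the only dessin with that passport.
\end{remark}


\end{document}
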